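\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[width=14cm,height=22cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{criterion}{Criterion}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
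\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\title{Well-posedness and ill-posedness of the\\
thermomechanically coupled shallow ice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with a standard model of ice sheet dynamics, the
\emph{shallow ice approximation} with a temperature-dependent flow law.
Simulations of this model develop short-scale patterns, and it has long been
suspected of being ill-posed. We study its Cauchy problem in three dimensions,
without regularization, for cold ice of positive thickness frozen to its bed.
We attach a dispersion function to each vertical temperature profile. Under a
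hyperbolicity condition on its zeros, we prove local well-posedness in Sobolev
spaces, ice divides included. The condition holds whenever the ice gets warmer
with depth. If the dispersion function of one moving column has a non-real
zero, we show that generic Sobolev data admit no solution of the same
regularity, and we construct such profiles.
\end{abstract}

\section{Introduction}

\subsection{The shallow ice approximation}

We are interested in the slow gravity-driven flow of a grounded ice sheet. The
ice fills the region $b(x)<x_3<s(t,x)$ above a fixed bed, and has thickness
$h=s-b$. The horizontal variable $x$ ranges over $\T^2$, and $\nabla$, $\dv$,
$\Delta$ act on $x$ only. Ice is a power-law fluid whose softness $A(T)$ depends
strongly on the temperature $T$. For a small aspect ratio, the Stokes equations
can be integrated explicitly \cite{FL,Hutter,Morland}. Without sliding at the
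bed, the velocity is, in suitable units,
\begin{equation}\label{eq:vel}
\bfu=-|\nabla s|^{n-1}\nabla s\int_b^{x_3}A(T)\,(s-x_3')^n\dd x_3',
\qquad u_3=-\int_b^{x_3}\dv\bfu\dd x_3'.
\end{equation}
The balances of mass and energy read
\begin{equation}\label{eq:sia}
\begin{aligned}
&\partial_t h+\dv\int_b^s\bfu\dd x_3=a,\\
&\partial_tT+\bfu\cdot\nabla T+u_3\partial_3T-\kappa\,\partial_3^2T
 =\gamma A(T)\big((s-x_3)|\nabla s|\big)^{n+1},\\
&T|_{x_3=s}=T_s,\qquad -\partial_3T|_{x_3=b}=G.
\end{aligned}
\end{equation}
Here $a$ is the accumulation rate, $T_s$ the surface temperature and $G$ the
geothermal gradient. System \eqref{eq:vel}--\eqref{eq:sia} is the
\emph{thermomechanically coupled shallow ice approximation}. It is a component
of many large-scale ice sheet codes, see \cite{GB}.

Throughout the paper, $a$, $T_s$, $G$ and $\nabla b$ are smooth functions on
$\T^2$, so that the bed may have a mean slope, and $\kappa>0$, $\gamma\ge0$ are
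constants. The function $A$ is smooth and positive on $\R$. This covers the
Arrhenius law, extended outside the range of temperatures under consideration.
The exponent $n$ is an odd positive integer, the usual choice being Glen's value
$n=3$.

\subsection{The well-posedness problem}

When the softness is prescribed, the first line of \eqref{eq:sia} is a degenerate
parabolic equation. It has been studied in detail, with its free boundary
$\partial\{h>0\}$, in \cite{CDDSV,JB,PT}. The coupled system is of another
nature. The vertical velocity contains $A'(T)\nabla T$, whereas heat diffuses
only vertically. The term $u_3\partial_3T$ thus loses one horizontal derivative,
which the diffusion does not recover. A similar loss makes the Prandtl and
hydrostatic equations ill-posed in Sobolev spaces near some shear flows
\cite{GVD,Renardy}.

The question became a practical one with the EISMINT~II experiments
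\cite{Payne}, in which radially symmetric data produced ``spokes'' that differed
from one code to another. Hindmarsh \cite{Hind04} computed thermoviscous
instabilities that persist down to very short transverse wavelengths, and it has
been suggested that the model is ill-posed, see \cite{Hind06,Hind11}. Bueler,
Brown and Lingle \cite{BBL,BB} built exact solutions with artificial sources, and
proved the convergence of a scheme for the temperature when the velocity and the
geometry are given. Recently, Piersanti \cite{Piersanti} has proposed and
analysed a thermally coupled model for grounded shallow ice sheets. We know of no
earlier result giving existence and uniqueness of regular solutions of
\eqref{eq:vel}--\eqref{eq:sia}, nor of a proof that they can fail to exist.

We show that both behaviors occur, and that the vertical temperature profiles
decide between them.

\section{Well-posedness and ill-posedness results}

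\subsection{Reformulation on a fixed domain}

We use the relative depth $y=(s-x_3)/h\in[0,1]$. A \emph{profile} is a real
function $T\in H^2(0,1)$. To a profile we associate
\[
U(y)=\int_y^1A(T(z))z^n\dd z,\qquad Q(y)=\int_y^1U,\qquad q=\frac{Q}{Q(0)},
\qquad \rho(y)=y^nA'(T(y)),
\]
and the bounded operators on $L^2(0,1)$
\begin{equation}\label{eq:A}
\cI f(y)=\int_y^1(z-y)\rho(z)f(z)\dd z,\quad
\cJ f=\cI f-q\,\cI f(0),\quad
\cA f=Uf+(\partial_yT)\,\cJ f.
\end{equation}
We also set
\[
\Phi(X)=|X|^{n-1}X,\qquad F=-h^{n+1}\Phi(\nabla s),\qquad K=h^{n+2}Q(0),
\qquad \nu=\kappa h^{-2}.
\]
In the variables $(t,x,y)$ we have $\bfu=UF$. If $w$ is the material derivative
of $y$, incompressibility becomes $\partial_th+\dv(hUF)+\partial_y(hw)=0$. Since
$w=0$ at the bed, $hw=(1-y)\partial_th+\dv(hFQ)$. The mass balance and the
identity $Q(0)\nabla q=\cJ\nabla T$ then give
\begin{equation}\label{eq:w}
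w=F\cdot\cJ\nabla T+\frac{(1-y-q)\partial_th+qa}{h}.
\end{equation}
Hence \eqref{eq:vel}--\eqref{eq:sia} is equivalent to
\begin{equation}\label{eq:main}
\begin{aligned}
&\partial_th-\dv\big(K\Phi(\nabla s)\big)=a,\\
&\partial_tT+F\cdot\cA\nabla T+\frac{(1-y-q)\partial_th+qa}{h}\,\partial_yT
 -\nu\,\partial_y^2T=\Sigma,\\
&T|_{y=0}=T_s,\qquad \partial_yT|_{y=1}=Gh,
\end{aligned}
\end{equation}
where $\Sigma=\gamma A(T)(yh|\nabla s|)^{n+1}$.

We write $H^k(E)$ for $H^k(\T^2;E)$, where $E$ is in general a space of
functions of $y$. We fix an integer $m\ge6$ and work in
\[
\cD^m=H^m(\T^2)\times\big(H^m(L^2)\cap H^{m-2}(H^2)\big).
\]
By interpolation, the second factor embeds in $H^{m-1}(H^1)$. A pair
$(h_0,T_0)\in\cD^m$ is an \emph{admissible datum} if $h_0>0$ and the two boundary
conditions hold. A \emph{solution} on $[0,\tau]$ is a pair
$(h,T)\in L^\infty(0,\tau;\cD^m)$ with $\inf h>0$ which satisfies
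\eqref{eq:main}. Its time derivative is then bounded in
$H^{m-2}\times H^{m-2}(L^2)$, so that its initial value is well defined.

\subsection{High horizontal frequencies}

The loss of derivative is carried by $\partial_t+F\cdot\cA\nabla$. With frozen
coefficients, an eigenvalue $c$ of $\cA$ produces modes
$\ee^{\ii k\cdot(x-cFt)}\theta(y)$. For $c\in\C\setminus[0,U(0)]$, the function
$\cJ\theta$ must vanish at $y=0$ and be a multiple of the solution $\Psi$ of
\begin{equation}\label{eq:Psi}
\Psi''+\frac{y^n\,\partial_yA(T)}{U-c}\,\Psi=\frac{y^nA(T)}{Q(0)},
\qquad\Psi(1)=\Psi'(1)=0.
\end{equation}
We call $D(c):=\Psi(0)$ the \emph{dispersion function} of the profile. It is
holomorphic, and $D(\bar c)=\overline{D(c)}$. We will see in
Lemma~\ref{lem:cauchy} that it has continuous boundary values $D(c\pm\ii0)$ on
$[0,U(0)]$.

\begin{definition}
A profile is \emph{unstable} if $D$ has a non-real zero. It is
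\emph{hyperbolic} if the zeros of $D$ in $\C\setminus[0,U(0)]$, if any, are real
and simple, and $D(c+\ii0)\neq0$ for all $c\in[0,U(0)]$.
\end{definition}

\subsection{Statement of the main results}

\begin{thm}[Well-posedness for hyperbolic profiles]\label{thm:wp}
Let $(h_0,T_0)$ be an admissible datum such that $T_0(x,\cdot)$ is hyperbolic for
every $x\in\T^2$. There exist $\tau,C>0$ and a neighborhood of $(h_0,T_0)$ in
$\cD^m$ in which every admissible datum gives rise to a unique solution on
$[0,\tau]$. These solutions are bounded by $C$ in $L^\infty(0,\tau;\cD^m)$, and
any two of them satisfy
\begin{equation}\label{eq:lip}
\sup_{0\le t\le\tau}\|(h-\tilde h,T-\tilde T)(t)\|_{L^2}
\le C\,\|(h-\tilde h,T-\tilde T)(0)\|_{L^2}.
\end{equation}
\end{thm}

\begin{criterion}\label{crit}
There exists $y_1\in[0,1]$ such that $\partial_yA(T)$ vanishes on $(0,y_1)$ and
is positive on $(y_1,1)$.
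\end{criterion}

\begin{thm}[Sufficient condition for hyperbolicity]\label{thm:mono}
Every profile satisfying Criterion~\ref{crit} is hyperbolic.
\end{thm}

\begin{thm}[Non-existence near an unstable profile]\label{thm:ip}
Let $(h_0,T_0)$ be an admissible datum, and let $x_0$ be a point where
$\nabla(b+h_0)\neq0$ and $T_0(x_0,\cdot)$ is unstable. Let $\mathcal E$ be the
closed affine subspace of $\cD^m$ formed by the admissible data
$(h_0,\tilde T_0)$ with $\tilde T_0(x_0,\cdot)=T_0(x_0,\cdot)$. For all data in a
dense $G_\delta$ subset of $\mathcal E$, there is no solution on $[0,\tau]$, for
any $\tau>0$.
\end{thm}

\begin{thm}[Existence of unstable profiles]\label{thm:unst}
Let $T$ satisfy Criterion~\ref{crit} with $y_1<1$, and let $y_0\in(y_1,1)$. There
exists $\phi\in C_c^\infty(\R;\R)$ such that the profile
$T(y)+\eps\phi((y-y_0)/\eps)$ is unstable for all small $\eps>0$.
\end{thm}

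\subsection{Comments on the main results}

\begin{remark}[Physical profiles]
For ice, $A'>0$. Criterion~\ref{crit} then says that the temperature increases
with depth, possibly below an isothermal upper layer. No restriction is placed on
the size of the data, on the contrast of softness or on the strain heating.
Hyperbolicity is an open condition in $H^2(0,1)$ by Lemma~\ref{lem:cauchy}, so
that a weak inversion in the upper layer is also allowed. The slope $\nabla s$
may vanish, although for $n\ge3$ the thickness equation degenerates at such
points. On the other hand, Theorem~\ref{thm:unst} shows that hyperbolicity is
destroyed by perturbations that are arbitrarily small in $C^\alpha$, $\alpha<1$.
Since they do not affect the boundary conditions, they provide data to which
Theorem~\ref{thm:ip} applies.
\end{remark}

\begin{remark}[Thermoviscous instabilities]
Theorem~\ref{thm:wp} does not exclude the instabilities computed in
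\cite{Hind04}. It shows that, for hyperbolic profiles, the amplification of a
small perturbation over $[0,\tau]$ is bounded independently of its wavelength and
direction. The instability behind Theorem~\ref{thm:ip} is of Hadamard type: its
rate is proportional to the streamwise wavenumber.
\end{remark}

\begin{remark}[Limits of the analysis]
The results are local in time. Margins, sliding and temperate ice are not
treated. Nor are the borderline profiles, which have no non-real zero but have a
multiple real zero or a zero on $[0,U(0)]$. The flow is continuous in the norms
obtained by interpolating \eqref{eq:lip} with the bound in $\cD^m$; we make no
claim about its continuity in $\cD^m$ itself.
\end{remark}

\begin{remark}[Related techniques]
Our hyperbolicity condition is an analogue of the Penrose condition
\cite{Penrose} and of Teshukov's condition for long waves \cite{Teshukov}.
Han-Kwan and Rousset \cite{HKR} proved Sobolev well-posedness under a Penrose
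condition for a Vlasov equation with a similar loss, by another method. In
Section~\ref{sec:disp} we follow the treatment of interactive boundary layers by
Dalibard, Dietert, G\'erard-Varet and Marbach \cite{DDGM} on two points: the
dispersion function is written as a Cauchy integral and studied by the Plemelj
formula, and unstable profiles are obtained by prescribing one of its zeros. The
scaling in Theorem~\ref{thm:unst} comes from Lin and Zeng \cite{LZ}. The operator
$R$ of Section~\ref{sec:sym} is a version of the transform which diagonalizes the
linearized Vlasov equation \cite{Morrison}, and operators of this kind were
commuted with a viscous term by Wei, Zhang and Zhao \cite{WZZ}. We also use a
good unknown in the sense of Alinhac \cite{Alinhac}. The proof of
Theorem~\ref{thm:ip} is a nonlinear Lax--Mizohata argument in the manner of
M\'etivier \cite{Metivier}.
\end{remark}

\subsection{Strategy of proof}

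\paragraph{The dispersion function.}
The operator $\cA$ is the sum of a multiplication, a Volterra operator and an
operator of rank one. In Section~\ref{sec:disp} we remove the Volterra part by an
explicit similarity. This turns $D$ into a Cauchy integral, from which
Theorems~\ref{thm:mono} and~\ref{thm:unst} follow.

\paragraph{A symmetrizer.}
For a hyperbolic profile, we build in Section~\ref{sec:sym} a positive operator
$S$ on $L^2(0,1)$ such that $S\cA$ is symmetric. The main point is that $S$ is
compatible with heat conduction: it preserves the Dirichlet condition, and
commutes with $\partial_y$ up to lower order terms. This holds although $U'$
vanishes to order $n$ at the surface.

\paragraph{The nonlinear problem.}
Theorem~\ref{thm:wp} is proved in Section~\ref{sec:wp} by energy estimates based
on $S$. The thickness gains one derivative, with the weight
$|\nabla s|^{(n-1)/2}$. Every term which needs this derivative turns out to carry
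the same weight. Theorem~\ref{thm:ip} is proved in Section~\ref{sec:ip}, by
testing a solution against wave packets.

\section{Analysis of the dispersion function}\label{sec:disp}

In this section and the next one, functions depend on $y$ only, and primes denote
derivatives. We write $\|\cdot\|$ for the norm of $L^2(0,1)$, $(f,g)=\int_0^1fg$,
and $L^\top$ for the transpose of an operator $L$. Constants $C$ are uniform for
profiles in a bounded set of $H^2$. If a quantity $X$ depends on the profile,
$\delta X$ is the difference of its values at two profiles. We say that a function
$X$ depending on $T$ is a \emph{regular multiplier} if
\[
\|X\|_{H^1}\le C,\qquad \|\delta X\|\le C\|\delta T\|_{H^1}.
\]

\subsection{Reduction to a perturbation of rank one}

Let $\lambda=U(0)$ and
\[
v=\lambda-U,\qquad B=\frac{A'(T)}{A(T)},\qquad \sigma=BT',\qquad
\omega(y,z)=\frac{(z-y)\,v'(z)}{v(z)-v(y)}.
\]
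Thus $v'=y^nA(T)$, $\rho=Bv'$, $q''=v'/Q(0)$ and $v''=(\sigma+n/y)v'$. We define
$\mu(y,\cdot)$ on $[0,1]$ by the Volterra equation
\begin{equation}\label{eq:mu}
\mu(y,z)=1+\int_y^z\frac{z-\zeta}{z-y}\,\sigma(\zeta)\,\omega(y,\zeta)\,
\mu(y,\zeta)\dd\zeta .
\end{equation}
Equivalently, $\phi_y(z):=(z-y)\mu(y,z)$ solves
\begin{equation}\label{eq:phi}
\phi_y''=\frac{\sigma v'}{v-v(y)}\,\phi_y,\qquad\phi_y(y)=0,\quad\phi_y'(y)=1.
\end{equation}
Finally we set
\[
J(y)=\int_y^1\phi_y\,q'',\qquad p=\frac{T'J}{U},\qquad
r(y)=B(y)\,\omega(0,y)\,\mu(y,0),\qquad \xi=\frac{Uv}{v'} .
\]
The following elementary bounds are proved in the appendix.

\begin{lemma}\label{lem:bounds}
With a constant depending only on a bound for the profiles in $C^1$,
\begin{equation}\label{eq:b1}
0\le\omega\le C,\qquad|\mu|\le C,\qquad
|\delta\omega|+|\delta\mu|\le C\|\delta T\|_{H^1}.
\end{equation}
Moreover, for $y>0$ and $z\neq y$,
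\begin{equation}\label{eq:b2}
\frac{|\omega-1|}{|y-z|}+|\partial_y\omega|+|\partial_z\omega|
\le\frac{C}{\max(y,z)},\quad|\partial_z\mu|\le C,\quad
|\partial_y\mu|\le C(1+|\log y|).
\end{equation}
The functions $p$, $r$, $\xi$ are regular multipliers, with $|\xi'|\le C$ and
$0\le\xi\le Cy(1-y)$.
\end{lemma}

We introduce the operator
\begin{equation}\label{eq:V}
Vf(y)=f(y)+T'(y)\int_y^1B(z)\,\omega(y,z)\,\mu(y,z)\,f(z)\dd z .
\end{equation}
It is invertible on $L^2$, as the identity plus a Volterra operator with bounded
kernel.

\begin{lemma}\label{lem:red}
The operator $\cB:=V\cA V^{-1}$ is given by
\begin{equation}\label{eq:B}
\cB f=Uf-(vr,f)\,Up .
\end{equation}
Furthermore $V(T'q)=Up$, and for continuous $f$,
\begin{equation}\label{eq:Z0}
V^{-1}f(0)=f(0)-T'(0)\,(r,f).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cA_0=U+T'\cI$. If $\psi\in H^2$ and $\psi(1)=\psi'(1)=0$, then
\eqref{eq:phi} and two integrations by parts give
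\[
V(T'\psi)(y)=T'(y)\Big(\psi(y)+\int_y^1\phi_y''\psi\Big)
=T'(y)\int_y^1\phi_y\psi''.
\]
The choice $\psi=q$ yields $V(T'q)=Up$. The choice $\psi=\cI f$ yields
$V(T'\cI f)=T'\int_y^1\phi_y\rho f$, which equals $UVf-V(Uf)$ by \eqref{eq:V}.
Hence $V\cA_0=UV$.

Now let
\[
Zf(y)=f(y)-T'(y)\int_y^1B(z)\,\omega(y,z)\,\mu(z,y)\,f(z)\dd z .
\]
By Fubini's theorem, and \eqref{eq:mu} with $y$ and $z$ exchanged,
\begin{align*}
\cI Zf(y)&=\int_y^1\rho(z)f(z)\Big(z-y-\int_y^z(\zeta-y)\sigma(\zeta)
\omega(z,\zeta)\mu(z,\zeta)\dd\zeta\Big)\dd z\\
&=\int_y^1(z-y)\mu(z,y)\rho(z)f(z)\dd z .
\end{align*}
It follows that $T'\cI Zf=Z(Uf)-UZf$, that is $\cA_0Z=ZU$. So $VZ-\mathrm{Id}$ is
an integral operator with bounded kernel which commutes with $U$. As $U$ is
injective, the kernel vanishes almost everywhere, and $Z=V^{-1}$. This gives
\eqref{eq:Z0}, and also $\cI Zf(0)=(vr,f)$. Since $\cA f=\cA_0f-\cI f(0)\,T'q$,
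we obtain \eqref{eq:B}.
\end{proof}

\subsection{A Cauchy integral}

We use the Plemelj--Privalov theorem \cite{Musk} in the following form. If
$\varphi\in C^\alpha(\R)$, $0<\alpha<1$, is supported in a fixed compact set, then
$\int\varphi(u)(c-u)^{-1}\dd u$ extends to each closed half-plane, with $C^\alpha$
norm at most $C\|\varphi\|_{C^\alpha}$. Its boundary values are
$\PV\int\varphi(u)(c-u)^{-1}\dd u\mp\ii\pi\varphi(c)$. We have
$|U(y)-U(z)|\ge C^{-1}|y-z|^{n+1}$. The theorem therefore applies to
$\varphi=f\circ U^{-1}$, extended by zero, for any $f\in H_0^1(0,1)$. We set
\[
\cH f(y)=\PV\int_0^1\frac{v'(z)f(z)}{v(z)-v(y)}\dd z,
\qquad e_c=\frac{vr}{c-U},
\]
and
\begin{equation}\label{eq:g}
g(y):=\xi pr=\sigma(y)\,y\,\mu(y,0)\,J(y),\qquad g\in H_0^1(0,1).
\end{equation}

\begin{lemma}\label{lem:cauchy}
For $c\in\C\setminus[0,\lambda]$ and $y\in[0,1]$,
\begin{equation}\label{eq:D}
D(c)=1+\int_0^1\frac{g\,v'}{c-U},\qquad
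D(U(y)\pm\ii0)=1+\cH g(y)\mp\ii\pi g(y).
\end{equation}
If $D(c)=0$, then $e_c\neq0$ and $\cB^\top e_c=c\,e_c$.

Let $T_k$ be bounded in $H^2$ and converge in $H^1$ to a hyperbolic profile $T$.
Then $T_k$ is hyperbolic for large $k$. Its dispersion function has the same
finite number of zeros as that of $T$, and these zeros converge.
\end{lemma}

\begin{proof}
Let $f=(\cA_0-c)^{-1}(T'q)=Z\big(Up/(U-c)\big)$ and $\Psi=q-\cI f$. Then
$(U-c)f=T'\Psi$ and $\Psi''=q''-\rho f$, so that $\Psi$ solves \eqref{eq:Psi}.
Hence $D(c)=1-\cI f(0)=1+(e_c,Up)$, which gives \eqref{eq:D}. By \eqref{eq:B},
$\cB^\top e_c=c\,e_c-D(c)\,vr$, and the second claim follows.

The dispersion functions $D_k$ of the $T_k$ are equicontinuous on the closed upper
half-plane, and tend to $1$ at infinity uniformly in $k$. They converge to $D$ at
non-real points, hence uniformly. The zeros of $D$ stay away from $[0,\lambda]$
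and from infinity, so that they are finitely many. For large $k$, $D_k$ has no
zero, boundary values included, outside small discs centered at them. By
Rouch\'e's theorem it has exactly one zero in each disc, and this zero is real by
symmetry.
\end{proof}

\subsection{Monotone profiles}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We have $\sigma\ge0$. By \eqref{eq:mu}, $\mu(y,z)\ge1$ for $z\ge y$, so that $J>0$
on $[0,1)$. Next, let $c$ be real, and let $\phi$ solve
\begin{equation}\label{eq:hom}
\phi''+\frac{\sigma v'}{u}\,\phi=0,\qquad u:=U-c,
\end{equation}
on an interval where $u>0$. Since $u''=-(\sigma+n/z)v'$, the function
$W=\phi'u-\phi u'$ satisfies
\begin{equation}\label{eq:wr}
W'(z)=n\,v'(z)\,\phi(z)/z .
\end{equation}

Take first $c=U(y)$ and $\phi=-\phi_y$ on $[0,y]$, with $y>0$. Then $\phi>0$ just
to the left of $y$, and $W(y)=0$. If $z_0$ were the largest zero of $\phi$ in
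$[0,y)$, we would have $W(z_0)\ge0$ and $W'>0$ on $(z_0,y)$, a contradiction. Thus
$\mu(y,0)>0$. By \eqref{eq:g}, $g$ vanishes on $[0,y_1]$ and is positive on
$(y_1,1)$.

If $y_1=1$, then $D\equiv1$. Otherwise, \eqref{eq:D} shows that $\Im D<0$ in the
open upper half-plane and on $(0,U(y_1))+\ii0$, and that $D\ge1$ on
$[U(y_1),\infty)$. It remains to consider $c\le0$.

Let $c<0$, and let $\phi$ solve \eqref{eq:hom} with $\phi(0)=0$, $\phi'(0)=1$. As
long as $\phi>0$, \eqref{eq:wr} gives $W\ge u(0)$, and so
$(\phi/u)'=W/u^2\ge1/u(0)$. Therefore $\phi\ge yu/u(0)\ge yU/\lambda$ on all of
$[0,1]$. Multiplying \eqref{eq:Psi} by $\phi$ and integrating by parts, we find
\[
D(c)=\int_0^1\phi\,q''\ge\frac1\lambda\int_0^1y\,U q''>0 .
\]
This bound extends to $c=0$ by continuity. So $D$ has no zero at all.
\end{proof}

\subsection{Construction of unstable profiles}

\begin{proof}[Proof of Theorem~\ref{thm:unst}]
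Write $g=T'\beta$ with $\beta=B\,y\,\mu(y,0)J$. By the previous proof,
$\beta(y_0)\neq0$ and $D_*:=D(U(y_0)+\ii0)\neq0$. We mark with an index $\eps$ the
quantities attached to the perturbed profile $T_\eps$. This profile is bounded in
$C^1$, and $\|T_\eps-T\|_{H^1}=O(\eps^{1/2})$. By \eqref{eq:b1}, uniformly in $y$,
\[
\beta_\eps-\beta=O(\eps^{1/2}),\qquad v_\eps'/v'=1+O(\eps),\qquad
U_\eps-U=O(\eps^2).
\]
Let $c=U(y_0)+\eps v'(y_0)\zeta$, with $\zeta$ in a compact subset of
$\{\Im\zeta>0\}$. Then $|c-U|\ge\eps/C$ and $\int v'/|c-U|=O(|\log\eps|)$. Hence
\[
D_\eps(c)=D(c)+\int_0^1\phi'\Big(\frac{y-y_0}{\eps}\Big)\frac{\beta v'}{c-U}\dd y
+O(\eps^{1/2}|\log\eps|).
\]
As $\eps\to0$, this converges locally uniformly to
\[
D_0(\zeta)=D_*+\beta(y_0)\int_\R\frac{\phi(t)}{(t+\zeta)^2}\dd t .
\]
The real and imaginary parts of $(t+\ii)^{-2}$ are linearly independent. We can
thus choose a real $\phi\in C_c^\infty$ such that $D_0(\ii)=0$. The function $D_0$
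tends to $D_*$ at infinity, so it is not identically zero. By Hurwitz's theorem,
$D_\eps$ has a non-real zero for all small $\eps$.
\end{proof}

\section{Construction of a symmetrizer}\label{sec:sym}

In this section, $\cP$ is a set of hyperbolic profiles which is bounded in $H^2$
and closed in $H^1$. It is compact for the topologies of $H^1$ and $C^1$, which
coincide on it.

\subsection{Regular families of operators}

We write $|f|_\eps=\eps\|f'\|+C_\eps\|f\|$. An inequality involving this symbol is
meant to hold for each $\eps>0$, with a constant $C_\eps$ depending only on $\eps$
and $\cP$. For instance, $\|f\|_{L^\infty}\le|f|_\eps$.

\begin{definition}
A family $(L_T)_{T\in\cP}$ is \emph{regular} if $T\mapsto L_T$ is continuous from
$\cP$ to $\mathcal L(L^2)$, if $L_TH^1\subset H^1$, and if for all $f\in H^1$,
\begin{equation}\label{eq:reg}
\|(L_Tf)'-L_Tf'\|\le|f|_\eps,\qquad
\|(\delta L)f\|\le\|\delta T\|_{H^1}\,|f|_\eps .
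\end{equation}
\end{definition}

Regular families are uniformly bounded on $L^2$ and on $H^1$. It follows that
their sums and products are regular. If $X$ and $Y$ are regular multipliers, the
families $f\mapsto Xf$ and $f\mapsto(Y,f)X$ are regular. If $L$ is regular, then
$LX$ is a regular multiplier. Finally, since $\cP$ is compact, it suffices to check
regularity near each of its points.

We will also use the following observation. If $k$ ranges over a compact subset of
$L^2((0,1)^2)$, then
\begin{equation}\label{eq:soft}
\Big\|\int_0^1k(\cdot,z)f'(z)\dd z\Big\|\le|f|_\eps .
\end{equation}
Indeed, $k$ lies within $\eps$ of one of finitely many kernels in $C_c^\infty$, and
for those we integrate by parts. By dominated convergence, \eqref{eq:soft} applies
to uniformly bounded kernels which depend continuously on $T\in\cP$ at almost every
point.

We define
\begin{equation}\label{eq:G}
\cG f(y)=\PV\int_0^1\frac{U(y)\,v(z)}{v(z)-v(y)}\,f(z)\dd z=\cH(\xi f)(y)+(v,f).
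\end{equation}

\begin{lemma}\label{lem:regular}
The families $V$, $V^\top$, $\cG$ and $\cG^\top$ are regular. For $f\in H^1$,
\begin{equation}\label{eq:traces}
V^\top f(0)=f(0),\qquad\cG f(0)=\lambda\,(1,f),\qquad\cG^\top f(0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{The Volterra operators.}
Let $k=B(z)\omega\mu$ on $\{y<z\}$. By \eqref{eq:b1}, the Hilbert--Schmidt norm of
$\delta V$ is at most $C\|\delta T\|_{H^1}$. By \eqref{eq:b2},
\[
\int_y^1|\partial_yk|\dd z\le C(1+|\log y|),\qquad
\int_0^z|\partial_zk|\dd y\le C .
\]
Hence $\|(Vf-f)'\|+\|(V^\top f-f)'\|\le C\|f\|_{L^\infty}$. The terms $Vf'-f'$ and
$V^\top f'-f'$ are covered by \eqref{eq:soft}. So $V$ and $V^\top$ are regular.
Also $|V^\top f(z)-f(z)|\le Cz\|f\|_{L^\infty}$, which gives the first trace.

\medskip\noindent\textbf{Bounds for $\cH$ on $L^2$.}
The kernel of $\cH$ is $\omega(y,z)/(z-y)$. By \eqref{eq:b2}, it differs from the
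Hilbert kernel by $O(1/\max(y,z))$. Schur's test with the weight $y^{-1/2}$ shows
that $\cH$ is uniformly bounded on $L^2$. For another profile $\tilde T$, let
$\alpha=A(\tilde T)/A(T)$. The kernel attached to $\tilde T$ is that of $\cH$
multiplied by $\alpha(z)/\bar\alpha$, where $\bar\alpha$ is the mean of $\alpha$
between $y$ and $z$ for the weight $v'$. Now
$|\alpha(z)/\bar\alpha-1|\le C\|\alpha'\|\,|y-z|^{1/2}$. The kernel of $\delta\cH$
is thus bounded by $C\|\delta T\|_{H^1}|y-z|^{-1/2}$, and
\[
\|\delta\cH\|_{\mathcal L(L^2)}\le C\|\delta T\|_{H^1}.
\]
As $\xi$ and $v$ are regular multipliers, $\cG$ is continuous in $T$ and satisfies
the second inequality in \eqref{eq:reg}.

\medskip\noindent\textbf{The commutator.}
In the variable $v$, the operator $\cH$ is a Hilbert transform, which commutes with
differentiation. This gives $(\cH f)'=-\cH^\top f'$ for $f\in C_c^\infty(0,1)$, and
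by density for $f\in H_0^1$. If $f\in H^1$, then $\xi f\in H_0^1$, so that
$\cG f\in H^1$ and
\[
(\cG f)'-\cG f'=-\cH^\top(\xi'f)-(\cH+\cH^\top)(\xi f')-(v,f').
\]
The first term is bounded by $C\|f\|$. The second one is an integral operator
acting on $f'$, with kernel $\xi(z)(\omega(y,z)-\omega(z,y))/(z-y)$. This kernel is
bounded, by \eqref{eq:b2} and $\xi(z)\le Cz$. So \eqref{eq:soft} applies to the last
two terms, and $\cG$ is regular.

Adding the kernels, we find $\cG f+\cG^\top f=\lambda(1,f)$. Hence $\cG^\top$ is
regular too. Last, the continuity of the Cauchy integral at $c=\lambda$ gives
$\cH(\xi f)(0)=(U,f)$, and the remaining traces follow.
\end{proof}

\subsection{The symmetrizer}

Let $H_*^1=\{f\in H^1(0,1):f(0)=0\}$. For a hyperbolic profile, let $c_j$ be the
zeros of $D$. We set $d=1+\cH g$ and
\begin{equation}\label{eq:S}
Rf=d\,f-p\,\cG(rf),\qquad
Sf=V^\top\Big(R^\top RVf+\sum_j(e_{c_j},Vf)\,e_{c_j}\Big).
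\end{equation}

\begin{proposition}\label{prop:S}
The operator $S$ is symmetric and coercive on $L^2$, and $S\cA$ is symmetric. The
family $(S_T)_{T\in\cP}$ is regular, and $SH_*^1\subset H_*^1$.
\end{proposition}

\begin{proof}
\textbf{Regularity.}
The function $d=1+\cG(pr)-(v,pr)$ is a regular multiplier. So $R$ and $R^\top$ are
regular. By Lemma~\ref{lem:cauchy}, near a given profile,
$c_j=(2\pi\ii)^{-1}\oint c\,D'(c)/D(c)\dd c$ along a fixed circle. Near this circle,
$|\delta D|\le C\|\delta T\|_{H^1}$ by \eqref{eq:D}. Thus $c_j$ is locally a
Lipschitz function of $T$ for the $H^1$ norm, and $e_{c_j}$ is locally a regular
multiplier. Therefore $S$ is regular.

\medskip\noindent\textbf{Symmetry.}
From \eqref{eq:G}, $\cG(Uf)=U\cG f-(v,f)\,U=U\cH(\xi f)$. Hence
\[
R(Uf)=URf+(vr,f)\,Up,\qquad R(Up)=d\,Up-Up\,\cH g=Up .
\]
By \eqref{eq:B}, this means that $R\cB=UR$. Since $\cB^\top e_{c_j}=c_je_{c_j}$,
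\[
(S\cA f,\tilde f)=(URVf,RV\tilde f)+\sum_jc_j\,(e_{c_j},Vf)\,(e_{c_j},V\tilde f),
\]
which is symmetric in $f$ and $\tilde f$.

\medskip\noindent\textbf{Coercivity.}
Let $f\in C_c^\infty(0,1)$ be real, and let $P(c)=(e_c,f)$. We denote by $P_\pm$ and
$D_\pm$ the boundary values at $U(y)\pm\ii0$. Then $D_\pm=d\mp\ii\pi g$ and
$P_\pm=P_0\mp\ii\pi\,vrf/v'$, where $P_0$ is real and $UP_0=\cG(rf)$. As
$g=Up\,vr/v'$, we get
\begin{equation}\label{eq:jump}
D_+f-Up\,P_+=Rf,\qquad
\frac{P_+}{D_+}-\frac{P_-}{D_-}=-2\pi\ii\,\frac{vr}{v'}\,\hat f,
\qquad\text{where }\hat f:=\frac{Rf}{|D_+|^2}\in H^1 .
\end{equation}
By hyperbolicity, $P/D$ is continuous up to each side of $[0,\lambda]$. It vanishes
at infinity, and its only singularities off $[0,\lambda]$ are at most simple poles
at the $c_j$. Cauchy's formula yields
\[
\frac{P(c)}{D(c)}=(e_c,\hat f)+\sum_j\frac{P(c_j)}{D'(c_j)(c-c_j)} .
\]
We divide the first identity in \eqref{eq:jump} by $D_+$ and take real parts:
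\[
f=d\,\hat f+p\,\cG(r\hat f)+\sum_j\frac{P(c_j)}{D'(c_j)}\,\frac{Up}{U-c_j}.
\]
Thus $\|f\|^2\le C\big(\|Rf\|^2+\sum_j(e_{c_j},f)^2\big)$. This extends to $L^2$ by
density. Since $V$ is invertible, $S$ is coercive.

\medskip\noindent\textbf{The Dirichlet condition.}
We have $d(0)=1+(r,Up)$. Applying \eqref{eq:Z0} to $Up=V(T'q)$, we find
$\lambda p(0)=d(0)T'(0)$. Hence, for $f\in H^1$, \eqref{eq:traces} and
\eqref{eq:Z0} give
\[
Rf(0)=d(0)f(0)-\lambda p(0)\,(r,f)=d(0)\,V^{-1}f(0),\qquad R^\top f(0)=d(0)f(0).
\]
So $RV$, $R^\top$ and $V^\top$ preserve $H_*^1$. This space also contains the
$e_{c_j}$, because $v(0)=0$.
\end{proof}

\section{Well-posedness for hyperbolic profiles}\label{sec:wp}

From now on, $\|\cdot\|$, $(\cdot,\cdot)$ and $|\cdot|_\eps$ include the integration
over $\T^2$.

\subsection{A regularized system}

We lift the boundary conditions by setting $\vt=T-T_s-Ghy$. For $\eta\in[0,1]$, we
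consider
\begin{align}
&\partial_th-\dv\big(K\Phi(\nabla s)+\eta\nabla h\big)=a,\label{eq:h}\\
&\partial_t\vt+\chi\,\partial_th+F\cdot\cA\nabla\vt-\nu\,\partial_y^2\vt
-\eta\Delta\vt=f,\qquad\vt|_{y=0}=\partial_y\vt|_{y=1}=0,\label{eq:vt}
\end{align}
where
\[
\chi=\frac{1-y-q}{h}\,\partial_yT+Gy,\qquad
f=\Sigma-\frac{qa}{h}\,\partial_yT-F\cdot\cA\nabla(T_s+Ghy).
\]
For $\eta=0$, this is \eqref{eq:main}. Note that $\chi$ vanishes at $y=0$.

We call $K$, $\nu$, $K\Phi(\nabla s)$, $\chi$, $f$ and $F\cA$ the
\emph{coefficients}. We view $\chi$ and $f$ as elements of $L^2(0,1)$, and $F\cA$ as
a pair of operators on this space. The coefficients are then smooth functions of $x$
and of
\[
\sz=(h,\nabla h,\vt)\in(0,\infty)\times\R^2\times H^1(0,1).
\]
Their derivatives are bounded when $\sz$ and $1/h$ are. Their first derivatives with
respect to $\nabla h$ are $O(|\nabla s|^{n-1})$. Let
\[
\varpi=\big(|\nabla s|^{n-1}+\eta\big)^{1/2}.
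\]
As $n$ is odd, $\Phi$ is a polynomial, and for bounded $\nabla s$,
\begin{equation}\label{eq:struct}
\Phi'(\nabla s)+\eta\ge\varpi^2,\qquad
|\Phi(\nabla s)|+|\Phi'(\nabla s)|+|\Phi''(\nabla s)|\le C\varpi .
\end{equation}

We give the weight $|\alpha|$ to $\partial_x^\alpha$, and the weight $|\alpha|+2$ to
$\partial_t\partial_x^\alpha$. The letter $\Gamma$ denotes any of these derivatives
with weight at most $m$. We define
\[
\|\zeta\|_\tau=\|\zeta\|_{L^\infty_tL^2}+\|\varpi\nabla\zeta\|_{L^2_tL^2},\qquad
\|\theta\|_\tau=\|\theta\|_{L^\infty_tL^2}+\|\partial_y\theta\|_{L^2_tL^2}
\]
for functions $\zeta(t,x)$ and $\theta(t,x,y)$ on $[0,\tau]$, and
\[
N(\tau)=\sum_\Gamma\big(\|\Gamma h\|_\tau+\|\Gamma\vt\|_\tau\big)
+\|\partial_y^2\vt\|_{L^\infty_tH^{m-2}(L^2)} .
\]
Let $\cX^k$ be the space of functions $u$ of $(t,x)$, with values in a Banach space,
such that $u\in L^\infty_tH^{k-1}\cap L^2_tH^k$ and $\partial_tu\in L^2_tH^{k-2}$.

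\begin{lemma}\label{lem:comm}
For any bounded bilinear product,
$\|[\Gamma,c]u\|_{L^2_tL^2}\le C\|c\|_{\cX^m}\|u\|_{\cX^{m-1}}$.
\end{lemma}

\begin{proof}
The commutator is a sum of terms $\Gamma_1c\,\Gamma_2u$, with $\Gamma_1$ of weight
$k\ge1$. If $\Gamma_1$ is spatial and $k<m$, the factors belong to
$L^\infty_tH^{m-1-k}$ and $L^2_tH^{k-1}$. Otherwise $k\ge2$, $\Gamma_2$ is spatial,
and they belong to $L^2_tH^{m-k}$ and $L^\infty_tH^{k-2}$. In both cases one of the
two Sobolev exponents is at least $2$, and $H^2(\T^2)\subset L^\infty$.
\end{proof}

For $\eta>0$ the system is parabolic. The next lemma, proved in the appendix, does
not use hyperbolicity. We set $\cW=L^2(H_*^1)\cap H^1(L^2)$.

\begin{lemma}\label{lem:eta}
Let $\eta>0$. For any admissible datum, \eqref{eq:h}--\eqref{eq:vt} has a solution
on an interval whose length depends only on $\eta$ and on bounds for $1/h_0$ and
$\|(h_0,T_0)\|_{\cD^m}$. It satisfies $\Gamma h\in C_tL^2\cap L^2_tH^1$,
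$\Gamma\vt\in C_tL^2\cap L^2_t\cW$ and $\vt\in C_tH^{m-2}(H^2)$.
\end{lemma}

\subsection{Bounds on the coefficients}

Fix $(h_0,T_0)$ as in Theorem~\ref{thm:wp}, and let $M\ge1$. We consider a solution
given by Lemma~\ref{lem:eta} such that $N(\tau)\le M$. We take $\tau$, and the
distance in $\cD^m$ from its datum to $(h_0,T_0)$, small in terms of $M$. Constants
$C_0$ depend neither on $M$ nor on $\eta$, and constants $C(M)$ do not depend on
$\eta$.

\medskip\noindent(a) The bounds on $\partial_th$ and $\partial_t\vt$, with an
interpolation for $\nabla h$, give
$\|\sz(t)-\sz(0)\|_{H^{m-2}}\le C(M)\sqrt\tau$. Hence $h$, $K$, $\nu\ge C_0^{-1}$.
Moreover $\sz$ and the coefficients are bounded by $C_0$ in $L^\infty_tH^{m-2}$, and
thus in $L^\infty_tW^{1,\infty}$.

\medskip\noindent(b) The set $\cP_0=\{T_0(x,\cdot):x\in\T^2\}$ is compact in $H^2$.
Let $\cP$ consist of the profiles with $H^2$ norm at most $C(M)$ and $H^1$ distance
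to $\cP_0$ at most $\delta_M$. For $\delta_M$ small, they are all hyperbolic by
Lemma~\ref{lem:cauchy}. Since $S_T$ is coercive and continuous in $T$, we may also
assume that $C_0^{-1}\le S_T\le C_0$ on $\cP$. By (a), $T(t,x,\cdot)\in\cP$ for all
$(t,x)$. We write $S$ for the corresponding symmetrizer.

\medskip\noindent(c) We have
$\|\partial_y\chi\|_{L^\infty_{t,x}(L^2)}+\|\varrho\|_{L^2(0,\tau)}\le C(M)$, where
\[
\varrho(t)=1+\|\partial_tT\|_{L^\infty_x(H^1)}+\|\partial_t\chi\|_{L^\infty_x(L^2)}.
\]

\noindent(d) The coefficients are bounded by $C(M)$ in $\cX^m$. Indeed, $\sz$ is
bounded in $L^\infty_tH^{m-1}$, and so is any coefficient $c$. Furthermore,
$\Gamma c$ is the sum of $(\partial_\sz c)\Gamma\sz$ and of products of derivatives
of $\sz$ of lower weight. In the first term, $\nabla\Gamma h$ comes with a factor
$O(\varpi)$, so that this term is bounded in $L^2_tL^2$. In each product, at most one
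factor is unbounded in $x$, and it is square integrable in $x$. Only a factor
containing $\partial_t$ can be unbounded in $t$, and it is square integrable in $t$.

In the same way $\eta\nabla h\in\cX^m$. By \eqref{eq:h}, $\partial_th$ is then
bounded in $\cX^{m-1}$. So is $\nabla\vt$, with values in $L^2(0,1)$.

\medskip\noindent(e) The function $A'(T)$ is bounded in $L^\infty_tH^{m-1}(H^1)$.
From $\partial A(T)=A'(T)\partial T$, we see that $\Gamma A(T)$ is bounded in
$L^\infty_tL^2$. Hence $\Gamma K$, like $\Gamma\nu$, is bounded by $C(M)$ in
$L^\infty_tL^2$.

\subsection{The basic energy estimate}

\begin{lemma}\label{lem:energy}
Let $\zeta\in C_tL^2\cap L^2_tH^1$, $\theta\in C_tL^2\cap L^2_t\cW$ and
$f_0,f_1\in L^2_tL^2$ satisfy
\begin{equation}\label{eq:lin}
\partial_t\theta+\chi\,\partial_t\zeta+F\cdot\cA\nabla\theta
-\partial_y(\nu\,\partial_y\theta+f_1)-\eta\Delta\theta=f_0
\end{equation}
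in the variational sense, with test functions in $\cW$. If $\tau$ is small in terms
of $M$, then
\[
\|\theta\|_\tau\le C_0\big(\|\theta(0)\|+\|\zeta\|_\tau+\|f_0\|_{L^1_tL^2}
+\|f_1\|_{L^2_tL^2}\big).
\]
This only requires \textup{(a)}, \textup{(b)}, \textup{(c)}, and holds for $\eta=0$
as well.
\end{lemma}

\begin{proof}
The unknown $\Theta=\theta+\chi\zeta$ belongs to $L^2_t\cW$, and solves
\begin{equation}\label{eq:Theta}
\partial_t\Theta+F\cdot\cA\nabla\Theta-\partial_y(\nu\,\partial_y\Theta+\tilde f_1)
-\eta\Delta\Theta=\tilde f_0-\sqrt\eta\,\dv\tilde f_2,
\end{equation}
with
\[
\tilde f_0=f_0+\zeta\,\partial_t\chi+F\cdot\cA\nabla(\chi\zeta),\quad
\tilde f_1=f_1-\nu\zeta\,\partial_y\chi,\quad
\tilde f_2=\sqrt\eta\,\nabla(\chi\zeta).
\]
Since $|F|+\sqrt\eta\le C_0\varpi$, properties (a) and (c) give
\begin{multline}\label{eq:ft}
\|\tilde f_0\|_{L^1_tL^2}+\|\tilde f_1\|_{L^2_tL^2}+\|\tilde f_2\|_{L^2_tL^2}\\
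\le\|f_0\|_{L^1_tL^2}+\|f_1\|_{L^2_tL^2}+\big(C_0+C(M)\sqrt\tau\big)\|\zeta\|_\tau .
\end{multline}
By Proposition~\ref{prop:S}, with \eqref{eq:reg} applied to difference quotients in
$x$, we have $S\Theta\in L^2_t\cW$ and
\begin{equation}\label{eq:commS}
\|\partial_y(S\Theta)-S\partial_y\Theta\|+\|\nabla(S\Theta)-S\nabla\Theta\|
\le C_0|\Theta|_\eps .
\end{equation}
Similarly, $E=(S\Theta,\Theta)$ satisfies
\[
E(t)-E(0)\le\int_0^t\big(2\langle\partial_t\Theta,S\Theta\rangle
+\varrho\,|\Theta|_\eps\|\Theta\|\big).
\]
This follows from \eqref{eq:reg} if $\Theta$ is smooth in time, and extends by
density to $L^2_t\cW\cap H^1_t\cW'$.

We now test \eqref{eq:Theta} with $S\Theta$. As $S\cA$ is symmetric, an integration
by parts gives
\[
2(F\cdot\cA\nabla\Theta,S\Theta)=-\big((\dv(F\cA))\Theta,S\Theta\big)
-\big(F\cA\Theta,\nabla(S\Theta)-S\nabla\Theta\big),
\]
which is bounded by $C_0\|\Theta\|(\|\Theta\|+|\Theta|_\eps)$. By (b) and
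\eqref{eq:commS}, the two diffusion terms contribute at least
\[
C_0^{-1}\big(\|\partial_y\Theta\|^2+\eta\|\nabla\Theta\|^2\big)
-C_0|\Theta|_\eps\big(\|\partial_y\Theta\|+\eta\|\nabla\Theta\|\big).
\]
The source terms contribute at most
\[
C_0\|\tilde f_0\|\|\Theta\|+C_0\big(\|\tilde f_1\|+\|\tilde f_2\|\big)
\big(\|\partial_y\Theta\|+\sqrt\eta\,\|\nabla\Theta\|+|\Theta|_\eps\big).
\]
For small $\eps$, Young's inequality leads to
\begin{multline*}
E(t)+C_0^{-1}\int_0^t\|\partial_y\Theta\|^2\le E(0)
+\int_0^t\big(C_0\eps^2\varrho^2+C(M,\eps)\varrho\big)E\\
+C_0\int_0^t\big(\|\tilde f_0\|E^{1/2}+\|\tilde f_1\|^2+\|\tilde f_2\|^2\big).
\end{multline*}
By (c), we can choose first $\eps$ and then $\tau$, in terms of $M$, so that the
factor of $E$ has integral at most $1$. Gronwall's lemma bounds $\|\Theta\|_\tau$ by
$C_0\|\Theta(0)\|$ plus $C_0$ times the left-hand side of \eqref{eq:ft}. We conclude
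with $\|\chi\zeta\|_\tau\le(C_0+C(M)\sqrt\tau)\|\zeta\|_\tau$.
\end{proof}

\subsection{Uniform bounds and existence}

\paragraph{The thickness.}
Let $\zeta=\Gamma h$. The derivative $\Gamma(K\Phi(\nabla s))$ is a sum of terms
\[
(\Gamma_0K)\;\Phi^{(j)}(\nabla s)[\Gamma_1\nabla s,\dots,\Gamma_j\nabla s],
\qquad\Gamma_0\Gamma_1\cdots\Gamma_j=\Gamma,
\]
where $\Gamma_1,\dots,\Gamma_j$ have positive weights. We write it as
$K\Phi'(\nabla s)\nabla\zeta+\cR_1+\cR_2$, where $\cR_2$ gathers the terms with
$j\ge3$. By (e) and the bound on $N$, the derivatives of $K$ of weight at most $m$,
and those of $\nabla s$ of weight at most $m-1$, are bounded in $L^\infty_tL^2$. No
other derivative of the unknowns appears in $\cR_1$ or in $\dv\cR_2$. Those of weight
at most $m-3$ are bounded pointwise. As $2(m-2)>m+1$, each product contains at most
one unbounded factor. Using \eqref{eq:struct} for $\cR_1$, we obtain
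\[
\|\cR_1/\varpi\|_{L^\infty_tL^2}+\|\dv\cR_2\|_{L^\infty_tL^2}\le C(M).
\]
We apply $\Gamma$ to \eqref{eq:h} and test with $\zeta$. This gives
$\frac{\mathrm d}{\mathrm dt}\|\zeta\|^2+C_0^{-1}\|\varpi\nabla\zeta\|^2\le C(M)$.
The initial values of $\Gamma h$ and $\Gamma\vt$ are bounded by $C_0$ in $L^2$, those
of the time derivatives being given by the equations. Hence
\begin{equation}\label{eq:hbound}
\|\Gamma h\|_\tau\le C_0+C(M)\sqrt\tau .
\end{equation}

\paragraph{The temperature.}
The pair $(\zeta,\theta)=(\Gamma h,\Gamma\vt)$ solves \eqref{eq:lin} with
\[
f_0=\Gamma f-[\Gamma,\chi]\partial_th-[\Gamma,F\cA]\cdot\nabla\vt,\qquad
f_1=[\Gamma,\nu]\partial_y\vt .
\]
By (d) and Lemma~\ref{lem:comm}, $\|f_0\|_{L^1_tL^2}\le C(M)\sqrt\tau$. Consider a
term $\Gamma_1\nu\,\Gamma_2\partial_y\vt$ of $f_1$, with $\Gamma_1$ of weight
$k\ge1$. If $\Gamma_2$ is spatial, the factors are bounded in $L^\infty_tH^{m-k}$ and
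$L^\infty_tH^{k-1}(L^2)$. The product is then at most $C(M)\sqrt\tau$ in $L^2_tL^2$.
If $\Gamma_2$ contains $\partial_t$, then $\Gamma_1\nu$ is bounded by $C_0$ in
$L^\infty_tH^{m-2-k}$, by (a). We measure the other factor in $L^2_tH^{k-1}(L^2)$,
and note that one of $m-2-k$ and $k-1$ is at least $2$. Lemma~\ref{lem:energy} and
\eqref{eq:hbound} now yield
\[
\|\Gamma\vt\|_\tau\le C_0+C(M)\sqrt\tau+C_0\sum_{\Gamma'}\|\Gamma'\vt\|_\tau,
\]
where $\Gamma'$ has smaller weight than $\Gamma$. By induction on the weight,
$\|\Gamma\vt\|_\tau\le C_0+C(M)\sqrt\tau$. Solving \eqref{eq:vt} for
$\partial_y^2\vt$ and using (a), we get the same bound for the last term of $N$.

\paragraph{Conclusion.}
We have shown that $N(\tau)\le M$ implies $N(\tau)\le C_0+C(M)\sqrt\tau$, and we may
assume that $N(0)\le C_0$. We take $M=C_0+2$. We then fix the neighborhood of
$(h_0,T_0)$, and a time $\tau$ which meets the above restrictions and
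$C(M)\sqrt\tau\le1$. Since $N$ is continuous, it cannot reach $M$ on $[0,\tau]$. By
Lemma~\ref{lem:eta}, the regularized solutions thus extend to $[0,\tau]$, with
$N(\tau)\le M$, for all $\eta\in(0,1]$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in
$C([0,\tau];H^{m-1}\times H^{m-2}(H^1))$ as $\eta\to0$. The coefficients then
converge uniformly, and the derivatives of the unknowns converge weakly. The limit is
a solution of \eqref{eq:main}. It is bounded in $L^\infty_t\cD^m$, and it satisfies
(a), (b), (c).

\subsection{Uniqueness and stability}

Let $(h,\vt)$ be the solution just built, and let $(\tilde h,\tilde\vt)$ be any
solution. Constants may now depend on the bounds for both. We set $\zeta=h-\tilde h$
and $\theta=\vt-\tilde\vt$, and we use the weight
$\varpi^2=|\nabla s|^{n-1}+|\nabla\tilde s|^{n-1}$. Increasing the weight does not
affect Lemma~\ref{lem:energy}. We have
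\[
\partial_t\zeta-\dv\big(K(\Phi(\nabla s)-\Phi(\nabla\tilde s))\big)
=\dv\big((K-\tilde K)\Phi(\nabla\tilde s)\big).
\]
Moreover
$(\Phi(\nabla s)-\Phi(\nabla\tilde s))\cdot\nabla\zeta\ge\frac12\varpi^2|\nabla\zeta|^2$,
$|\Phi(\nabla\tilde s)|\le C\varpi$ and $\|K-\tilde K\|\le C(\|\zeta\|+\|\theta\|)$.
Testing with $\zeta$, we obtain for $\tau'\le\tau$
\[
\|\zeta\|_{\tau'}\le C\|\zeta(0)\|
+C\sqrt{\tau'}\,\big(\|\zeta\|_{\tau'}+\|\theta\|_{\tau'}\big).
\]
Next, $(\zeta,\theta)$ solves \eqref{eq:lin} with $\eta=0$, $f_1=0$ and
\[
f_0=f-\tilde f-(\chi-\tilde\chi)\partial_t\tilde h
-(F\cA-\tilde F\tilde\cA)\cdot\nabla\tilde\vt+(\nu-\tilde\nu)\partial_y^2\tilde\vt .
\]
The quantities $|\partial_t\tilde h|$, $\|\nabla\tilde\vt\|_{L^2_y}$ and
$\|\partial_y^2\tilde\vt\|_{L^2_y}$ are bounded in $(t,x)$. The mean value theorem
gives
\[
\|f_0\|\le C\big(\|\zeta\|+\|\varpi\nabla\zeta\|+\|\theta\|+\|\partial_y\theta\|\big).
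\]
By Lemma~\ref{lem:energy},
\[
\|\theta\|_{\tau'}\le C\big(\|\theta(0)\|+\|\zeta\|_{\tau'}\big)
+C\sqrt{\tau'}\,\|\theta\|_{\tau'} .
\]
For small $\tau'$, these inequalities prove \eqref{eq:lip} on $[0,\tau']$. The
argument applies to any subinterval of that length, and finitely many of them cover
$[0,\tau]$. This ends the proof of Theorem~\ref{thm:wp}.\qed

\section{Non-existence near an unstable profile}\label{sec:ip}

We turn to Theorem~\ref{thm:ip}. We show that a datum in $\mathcal E$ which gives
rise to a solution must satisfy a decay condition at high frequencies, and that this
condition fails generically.

\subsection{Wave packets}

Let $F_*\neq0$ and $\cA_*$ be the values of $F$ and $\cA$ at $(0,x_0)$. They are the
same for all data in $\mathcal E$. By Lemma~\ref{lem:cauchy}, there exist $c$ with
$\Im c>0$ and $e=V^\top e_c\neq0$ such that $\cA_*^\top e=c\,e$. For $k\ge1$, choose
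$e^k\in C_c^\infty(0,1)$ with $\|e^k\|_{H^2}\le k^{1/4}$ and $e^k\to e$ in $L^2$. Set
\[
\eps_k=\|e^k-e\|_{L^2}+k^{-1/4},\qquad\ell=F_*/|F_*|^2 .
\]
We fix a multi-index $\alpha$ with $|\alpha|=m$ and $\ell^\alpha\neq0$, and a nonzero
real function $\psi\in C_c^\infty(\R^2)$ with $\psi(0)=0$. For large integers $k$, we
define
\[
\varphi_k(t,x,y)=k^{1/2}\,\psi\big(k^{1/2}(x-x_0)\big)\,
\ee^{-\ii k(\ell\cdot(x-x_0)-ct)}\,e^k(y).
\]
Then $\|\varphi_k(t)\|\le C\ee^{-kt\Im c}$. Let $\chi_0=(1-y-q)\partial_yT/h$, and let
$\chi_*(y)$ be its value at $(0,x_0)$. The formula
\[
\Lambda_k(\tilde T_0)=\eps_k^{-1}\big(\partial_x^\alpha\tilde T_0
+\chi_*\,\partial_x^\alpha h_0,\ \varphi_k(0)\big)
\]
defines continuous affine functions on $\mathcal E$.

\begin{proposition}\label{prop:nec}
If the datum $(h_0,\tilde T_0)\in\mathcal E$ gives rise to a solution on some
interval $[0,\tau]$, then $\sup_k|\Lambda_k(\tilde T_0)|<\infty$.
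\end{proposition}

\begin{proof}
Constants may depend on the solution $(h,T)$.

\medskip\noindent\textbf{Local smoothing of the thickness.}
As in (e), $A(T)$ and $A'(T)$ belong to $L^\infty_tH^m(L^2)$. Hence
$K\in L^\infty_tH^m$, $U,q\in L^\infty_tH^m(L^\infty)$ and
$\cJ\in L^\infty_tH^m(\mathcal L(L^2,L^\infty))$. Any spatial derivative $\zeta_1$ of
$h$ of order $m-1$ therefore satisfies
\[
\partial_t\zeta_1-K\Phi'(\nabla s):\nabla^2\zeta_1\in L^\infty_tL^2,\qquad
\zeta_1\in L^\infty_tH^1,\qquad\zeta_1(0)\in H^1 .
\]
The matrix $K\Phi'(\nabla s)$ is Lipschitz in $(t,x)$, and uniformly elliptic near
$(0,x_0)$. For such an operator, a source in $L^2_tL^2$ and a datum in $H^1$ give a
solution in $L^2_tH^2\cap H^1_tL^2$, see \cite[\S7.1]{Evans}. We apply this after a
cut-off in $x$. On a neighborhood $\mathcal O$ of $(0,x_0)$ in $[0,\tau]\times\T^2$,
we obtain
\[
h\in L^2_tH^{m+1},\qquad\partial_th\in L^2_tH^{m-1},\qquad F\in L^2_tH^m .
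\]

\noindent\textbf{The equation for the top derivatives.}
Let $\theta=\partial_x^\alpha T$ and $\zeta=\partial_x^\alpha h$. By \eqref{eq:w} and
Leibniz's rule, we have on $\mathcal O$
\[
w\in L^2_tH^{m-1}(L^\infty),\qquad
\partial_x^\alpha w-F\cdot\cJ\nabla\theta-\frac{1-y-q}{h}\,\partial_t\zeta
\in L^2_tL^2(L^\infty).
\]
We apply $\partial_x^\alpha$ to the equation
$\partial_tT+UF\cdot\nabla T+w\,\partial_yT=\partial_y^2(\nu T)+\Sigma$. The
right-hand side lies in $L^2(\mathcal O;H^{-2}(0,1))$ after differentiation. So does
$w\,\partial_y\theta$, since $w$ and $\partial_yw$ are bounded. The commutator
$[\partial_x^\alpha,UF]\cdot\nabla T$ belongs to $L^2(\mathcal O;L^2)$. The same is
true of the terms where both $w$ and $\partial_yT$ are differentiated, because
$\partial_yT\in L^\infty_tH^{m-1}(L^2)$. Thus
\[
\partial_t\theta+\chi_0\,\partial_t\zeta+F\cdot\cA\nabla\theta
\in L^2(\mathcal O;H^{-2}).
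\]
Now $\chi_0$ and $F\cA$ are Lipschitz in $x$, with values in $L^2$ and
$\mathcal L(L^2)$. Also $\partial_t\chi_0\in L^\infty_{t,x}(H^{-1})$ and
$\nabla\zeta\in L^2(\mathcal O)$. Hence $\Theta=\theta+\chi_0\zeta$, which is bounded
and weakly continuous in time with values in $L^2$, satisfies
\begin{equation}\label{eq:top}
\partial_t\Theta+\dv(F\cA\Theta)=\cR\in L^2(\mathcal O;H^{-2}).
\end{equation}

\noindent\textbf{Testing against the wave packets.}
Uniformly in $(t,x)$, $T$ is bounded in $H^2(0,1)$ and $\partial_tT$ in $L^2(0,1)$.
By interpolation, $T$ is H\"older continuous in $t$, of exponent $1/2$, with values in
$H^1$. The same then holds for $F\cA$. As $F_*\cdot\ell=1$, we get
\[
\big\|\big(c-(F\cdot\ell)\cA^\top\big)e^k\big\|_{L^2_y}
\le C\big(\|e^k-e\|_{L^2}+|x-x_0|+t^{1/2}\big).
\]
On the support of $\varphi_k$, $|x-x_0|\le Ck^{-1/2}$. Consequently,
\begin{align*}
\|\partial_t\varphi_k+F\cdot\cA^\top\nabla\varphi_k\|_{L^1_tL^2}
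&\le C\int_0^\infty k\big(\eps_k+t^{1/2}\big)\ee^{-kt\Im c}\dd t\le C\eps_k,\\
\|\varphi_k\|_{L^2_tL^2(H^2)}&\le Ck^{-1/4}\le C\eps_k .
\end{align*}
We test \eqref{eq:top} with $\varphi_k$ times a fixed cut-off in time, equal to $1$ at
$t=0$. For large $k$, this gives $|(\Theta(0),\varphi_k(0))|\le C\eps_k$. Replacing
$\chi_0(0)$ by $\chi_*$ in $\Theta(0)$ produces an error $O(k^{-1/2})$, and the
proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ip}}

Choose $\phi\in C_c^\infty(0,1)$ with $\int e\phi\neq0$, and let
\[
\theta_k(x,y)=k^{1/2-m}\,\psi\big(k^{1/2}(x-x_0)\big)\,
\ee^{\ii k\ell\cdot(x-x_0)}\,\phi(y).
\]
These functions are bounded in $H^m(H^2)$. They vanish at $x=x_0$ and near $y=0,1$, so
that their real and imaginary parts are directions of $\mathcal E$. Moreover
\[
\big(\partial_x^\alpha\theta_k,\varphi_k(0)\big)\longrightarrow
(\ii\ell)^\alpha\int_{\R^2}\psi^2\,\int_0^1e\phi\neq0 .
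\]
Since $\eps_k\to0$, the norms of the linear parts of the $\Lambda_k$ tend to infinity.
Each of the closed sets $\{\sup_k|\Lambda_k|\le j\}$, $j\in\mathbb N$, thus has empty
interior in $\mathcal E$. By Baire's theorem, the complement of their union is a dense
$G_\delta$ set. By Proposition~\ref{prop:nec}, none of its elements gives rise to a
solution.\qed

\appendix
\section{Appendix: Proofs of two auxiliary lemmas}

\subsection*{Proof of Lemma~\ref{lem:bounds}}

\paragraph{The function $\omega$.}
We have $\omega=v'(z)/\mathsf m$, where $\mathsf m=\int_0^1v'(y+t(z-y))\dd t$. Since
$v'$ is comparable to $y^n$, the mean $\mathsf m$ is comparable to $\max(y,z)^n$.
Since $|v''|\le Cy^{n-1}$,
\[
|\partial_y\mathsf m|+|\partial_z\mathsf m|+\frac{|v'(z)-\mathsf m|}{|y-z|}
\le C\max(y,z)^{n-1}.
\]
Also $|\delta v'|\le Cv'\|\delta T\|_{L^\infty}$. All the bounds on $\omega$ follow.

\paragraph{The function $\mu$.}
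The kernel in \eqref{eq:mu} is bounded, and
$\|\delta\sigma\|_{L^1}\le C\|\delta T\|_{H^1}$. Gronwall's lemma gives
\eqref{eq:b1}, and only the $C^1$ norms of the profiles have been used. For $z\neq y$,
the Neumann series of \eqref{eq:mu} can be differentiated term by term. With
$\mathsf k(\zeta)=\sigma(\zeta)\omega(y,\zeta)\mu(y,\zeta)$, we get
\begin{align*}
\partial_z\mu&=\int_y^z\frac{\zeta-y}{(z-y)^2}\,\mathsf k\dd\zeta,\\
\partial_y\mu&=-\sigma(y)+\int_y^z\frac{z-\zeta}{(z-y)^2}\,\mathsf k\dd\zeta
+\int_y^z\frac{z-\zeta}{z-y}\,\sigma\,\big(\mu\,\partial_y\omega
+\omega\,\partial_y\mu\big)\dd\zeta .
\end{align*}
The integrals containing $\mathsf k$ are bounded, and
$\int_0^1|\partial_y\omega|\dd\zeta\le C(1+|\log y|)$. Gronwall's lemma completes the
proof of \eqref{eq:b2}.

\paragraph{The multipliers.}
The function $\omega(0,y)=A(T(y))/\int_0^1A(T(ty))t^n\dd t$ is Lipschitz and bounded
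below, and $U$ is comparable to $1-y$. Together with the bounds on $\mu(y,0)$, this
gives the claims on $r$ and on $\xi=yU/\omega(0,y)$. Finally,
\[
|J|\le C(1-y)^2,\quad|J'|\le C(1-y)(1+|\log y|),\quad
|\delta J|\le C(1-y)^2\|\delta T\|_{H^1},
\]
and $|\delta U|\le C(1-y)\|\delta T\|_{H^1}$. Hence $J/U$ is bounded in $H^1$, and
$|\delta(J/U)|\le C\|\delta T\|_{H^1}$. So $p=T'J/U$ is a regular multiplier.\qed

\subsection*{Proof of Lemma~\ref{lem:eta}}

All constants may now depend on $\eta$. We use the norm
\[
N_1(h,\vt)=\sum_\Gamma\big(\|\Gamma h\|_{L^\infty_tL^2\cap L^2_tH^1}
+\|\Gamma\vt\|_{L^\infty_tL^2\cap L^2_t\cW}\big)
+\|\partial_y^2\vt\|_{L^\infty_tH^{m-2}(L^2)} .
\]
Consider the pairs $(\bar h,\bar\vt)$ on $[0,\tau]$ which take the given initial value
and satisfy $N_1\le M$. For large $M$, the heat flow of the datum is one of them. Bars
will indicate quantities computed from such a pair. For small $\tau$, they obey the
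bounds on $\sz$ and the coefficients stated in (a), (d) and (e), as does
$\bar{\mathsf D}=\bar K\Phi'(\nabla\bar s)$. We solve successively
\begin{align*}
\partial_th-\bar{\mathsf D}:\nabla^2h-\eta\Delta h
&=a+\Phi(\nabla\bar s)\cdot\nabla\bar K+\bar{\mathsf D}:\nabla^2b,\\
\partial_t\vt-\bar\nu\,\partial_y^2\vt-\eta\Delta\vt
&=\bar f-\bar\chi\,\partial_th-\bar F\cdot\bar\cA\nabla\bar\vt,
\end{align*}
with the given initial value and the boundary conditions of \eqref{eq:vt}. These are
scalar, uniformly parabolic equations, and the datum satisfies the boundary
conditions. They are solved by Galerkin's method \cite[\S7.1]{Evans}, using the
following estimates. We write $\mathsf e$ for any quantity of the form
$C_0+C(M)\sqrt\tau\,(1+N_1(h,\vt))$, and we call a source \emph{admissible} if it
equals $j_0+\dv j_1$ with $\|j_0\|_{L^1_tL^2}+\|j_1\|_{L^2_tL^2}\le\mathsf e$.

Apply $\Gamma$ to the first equation, and put its principal part in divergence form.
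By Lemma~\ref{lem:comm}, the source is $\dv(\Phi(\nabla\bar s)\Gamma\bar K)$ plus terms
bounded by $C(M)(1+N_1(h,0))$ in $L^2_tL^2$. By (e), it is admissible. The usual
energy estimate bounds $\Gamma h$ by $\mathsf e$ in $C_tL^2\cap L^2_tH^1$, and shows
that $\partial_t\Gamma h$ is an admissible source.

Apply now $\Gamma$ to the second equation. The term $\bar\chi\,\partial_t\Gamma h$ is
admissible, since $\bar\chi$ is Lipschitz in $x$ with norm at most $C_0$. So is
$\bar F\cdot\bar\cA\nabla\Gamma\bar\vt$, because $\Gamma\bar\vt\in L^\infty_tL^2$. The
term $\Gamma\bar f$ and the commutators are bounded like $f_0$ and $f_1$ in
Section~\ref{sec:wp}. By induction on the weight, $\Gamma\vt$ is bounded by
$\mathsf e$ in $C_tL^2\cap L^2_t\cW$. The equation then bounds $\partial_y^2\vt$ in
$C_tH^{m-2}(L^2)$. Altogether $N_1(h,\vt)\le\mathsf e$, so that $N_1(h,\vt)\le M$ if
$M$ is large and $\tau$ is small.

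For two pairs, the differences solve the same equations with zero initial value. The
same estimates, with $\Gamma=\mathrm{Id}$, show that the map
$(\bar h,\bar\vt)\mapsto(h,\vt)$ has Lipschitz constant $C(M)\sqrt\tau$ for the norm
of
\[
(L^\infty_tL^2\cap L^2_tH^1)\times(L^\infty_tL^2\cap L^2_t\cW).
\]
By weak compactness, our set of pairs is complete for this norm. For small $\tau$, the
map thus has a fixed point, which is the desired solution.\qed

\end{document}
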